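\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Pa}{{\mathcal P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
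\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\unr}{unr}

\begin{document}

\title[Local Galois representations and arrangements]
{Local Galois representations, Euler factors, and Milnor fibers of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Galois group of $\Q$ acts on the cohomology of the complement of a rational hyperplane arrangement through powers of the cyclotomic character. We show that the corresponding Milnor fibers are, on the contrary, locally universal.

Up to a Tate twist, every pure Frobenius-semisimple $\ell$-adic representation of $\Gal(\overline\Q_p/\Q_p)$, $\ell\ne p$, is a direct summand in the cohomology of the Milnor fiber of a graphic arrangement, and the cohomology of every smooth projective variety over $\Q_p$ is a subquotient. This determines, up to Tate twists, the irreducible local representations which occur in Milnor fibers.

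It follows that the zeta function of any variety over $\F_p$ appears in the Euler factor at $p$ of the Milnor fiber of a graph.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec1}

Let $\A$ be a central arrangement of $d$ hyperplanes in $\Af^{n+1}$, each defined over $\Q$, and let $Q$ be a product of rational linear equations for them. We denote by $M(\A)\subset \PP^n$ the complement, by $F:Q=1$ the Milnor fiber and by $h$ the monodromy, which generates the action of $\mu_d$ on $F$. The simplest examples are the {\it graphic} ones. A connected simple graph $G$ on the vertices $0,\dots,n+1$, with oriented edges, gives the Milnor fiber
$$F_G:\quad \prod_{(i\to j)\in G}(x_j-x_i)=1,\qquad x_0=0.$$
The orientation affects only the sign of the product.

Varieties are not assumed to be connected. For a variety $Y$ we write $H^j(Y)$ and $H^j_c(Y)$ for the \'etale cohomology groups over an algebraic closure of the base field, with coefficients in $\Ql$. The following facts are known.

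(i) The Galois module $H^j(M(\A))$ is a sum of copies of $\Ql(-j)$, see \cite{L}, \cite{K}.

(ii) If $h^*$ is trivial, then $F$ is cohomologically Tate and has polynomial count. For $n=2$ each of these two properties forces $h^*$ to be trivial, see Dimca \cite{D}.

(iii) There is a graph, made of a $4$-cycle and a $6$-cycle with a common vertex, whose Milnor fiber (for a suitable orientation) is cohomologically Tate and does not have polynomial count. This is the main example in \cite{D}.

These results compare the action of Frobenius on $H^*(F)$ with the Tate behavior of $M(\A)$, in the spirit of Kisin and Lehrer \cite{KL}. They lead to a general question: {\it which Frobenius eigenvalues, and which Galois representations, can occur in a Milnor fiber?} Since $F$ is just a cyclic cover of $M(\A)$, one might expect strong restrictions. We prove that locally at a prime $p$, and up to Tate twists, there is no restriction on the irreducible constituents beyond the one satisfied by all varieties.

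\medskip

To state this we need some terminology. Let $\Gamma_p=\Gal(\overline\Q_p/\Q_p)$, let $I_p$ be its inertia subgroup and $\Fr\in\Gamma_p$ a geometric Frobenius element. Representations of $\Gamma_p$ are continuous and finite dimensional over $\Ql$, with $\ell\ne p$. A {\it Weil number of weight} $w\in\Z$ is an algebraic number, integral over $\Z[1/p]$, whose complex conjugates all have absolute value $p^{w/2}$. A representation $V$ is {\it Frobenius-semisimple} if $\Fr$ acts semisimply. It is {\it pure of weight} $w$ if, for each $j$, the eigenvalues of $\Fr$ on the $j$-th graded piece of the monodromy filtration are Weil numbers of weight $w+j$, see \cite{TY}. The representation $H^w(X)$ is conjectured to have both properties for any smooth projective $X$ over $\Q_p$.

Finally, let $H^n(F)_{(p)}$ be the sum of the eigenspaces of $h^*$ for the eigenvalues whose order is a power of $p$, and similarly for $H^n_c(F)_{(p)}$. These are direct summands stable under $\Gal(\overline\Q/\Q)$.

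\begin{thm} \label{T1}
\noindent(i) Let $V$ be a Frobenius-semisimple representation of $\Gamma_p$, pure of weight $w$. Then there are a graph $G$ and an integer $c\ge 0$ such that $n=\dim F_G=w+2c$ and $V(-c)$ is a direct summand of the $\Gamma_p$-module $H^n(F_G)_{(p)}$.

\noindent(ii) Let $S$ be a finite set of primes not containing $\ell$. For each $p\in S$ let $V_p$ be a Frobenius-semisimple representation of $\Gamma_p$, pure of weight $w$. Then there are a rational arrangement, with Milnor fiber $F$, and an integer $c\ge0$ such that $V_p(-c)$ is a direct summand of the $\Gamma_p$-module $H^{w+2c}(F)$ for every $p\in S$.
\end{thm}

\begin{cor} \label{C1}
For an irreducible representation $V$ of $\Gamma_p$, the following conditions are equivalent.

\noindent(i) A Tate twist of $V$ is a subquotient of the cohomology of the Milnor fiber of a rational arrangement.

\noindent(ii) A Tate twist of $V$ is a direct summand of the cohomology of the Milnor fiber of a graph.

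\noindent(iii) The eigenvalues of $\Fr$ on $V$ are Weil numbers.
\end{cor}

In terms of point counts, consider the Euler factor
$$P_p(F,t)=\det\big(1-t\Fr\mid H^n(F)^{I_p}\big),\qquad n=\dim F.$$

\begin{cor} \label{C2}
Let $X$ be any variety over $\F_p$, and write its zeta function in lowest terms as $A(t)/B(t)$. Then there are a graph $G$ and an integer $c\ge 0$ such that $A(p^ct)B(p^ct)$ divides $P_p(F_G,t)$.
\end{cor}

A graphic arrangement has the same intersection lattice in all characteristics. Hence Theorem \ref{T1} (i) also controls the ramification away from $p$, and we get the following result, whose statement does not involve arrangements.

\begin{cor} \label{C3}
Every pure Frobenius-semisimple representation of $\Gamma_p$ is a direct summand of the restriction of a representation of $\Gal(\overline\Q/\Q)$ which is unramified outside $\{p,\ell,\infty\}$, and which is a Tate twist of a cohomology group of a smooth variety over $\Q$.
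\end{cor}

If we ask only for subquotients, then we can treat all smooth projective varieties, with no conjecture assumed and for all $\ell$ at once.

\begin{thm} \label{T2}
Let $X$ be a smooth projective variety and let $m\ge0$.

\noindent(i) If $X$ is defined over $\Q_p$, there are a graph $G$ and an integer $c\ge0$ such that $H^m(X)(-c)$ is a subquotient of the $\Gamma_p$-module $H^{m+2c}(F_G)_{(p)}$ for all $\ell\ne p$.

\noindent(ii) If $X$ is defined over $\Q$ and $S$ is a finite set of primes, there are a rational arrangement and an integer $c\ge 0$ such that $H^m(X)(-c)$ is a subquotient of the $\Gamma_p$-module $H^{m+2c}(F)$ for all $p\in S$ and all $\ell\ne p$.
\end{thm}

In particular, Frobenius-semisimplicity for the Milnor fibers of graphs would imply it for all smooth projective varieties over $\Q_p$.

Both theorems are derived from the next one. We call a variety {\it admissible} if it is nonempty, smooth, affine, of pure dimension, and has a stably trivial cotangent bundle. For $Y$ smooth of pure dimension $m$, we denote by $\iota(Y):H^m_c(Y)\to H^m(Y)$ the natural map.

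\begin{thm} \label{T3}
Let $Y$ be an admissible variety of dimension $m$.

\noindent(i) If $Y$ is defined over $\Q_p$, there is a graph $G$, with $n=\dim F_G=m+2c$ and $c\in\Z_{\ge 0}$, having the following property. For every $\ell\ne p$, the map $\iota(Y)(-c)$ is a composition of $\Gamma_p$-equivariant maps
$$H^m_c(Y)(-c)\longrightarrow H^n_c(F_G)_{(p)}\xrightarrow{\ \iota(F_G)\ }H^n(F_G)_{(p)}\longrightarrow H^m(Y)(-c).$$

\noindent(ii) If $Y$ is defined over $\Q$ and $S$ is a finite set of primes, there is a rational arrangement, with $\dim F=m+2c$ and $c\in\Z_{\ge 0}$, such that $\iota(Y)(-c)$ factors $\Gamma_p$-equivariantly through $\iota(F)$ for all $p\in S$ and all $\ell\ne p$.
\end{thm}

The proof goes as follows. We realize a large part of $Y$ as a critical manifold of a product $\Phi$ of powers of differences $x_j-x_i$. If $N$ is divisible by a high power of $p$, then on a suitable $p$-adic tube around this manifold the function $\Phi$ agrees, up to an $N$-th power, with $\prod_j(1+s_jt_j)$, where $s_j,t_j$ are normal coordinates. The cover $\eta^N=\Phi$ thus has a local piece which carries the cohomology of $Y$. Finally, the exponents of $\Phi$ are encoded as lengths of paths in a graph.

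\begin{rk} \label{rk1}
These results are in the line of Mn\"ev's universality theorem \cite{Mn}, and of the theorem of Belkale and Brosnan \cite{BB} on the point counts of graph hypersurfaces. Mn\"ev's theorem concerns moduli spaces of arrangements, while a graphic arrangement has no moduli.

At primes dividing the degree, cyclic covers have been studied for Fermat curves by Coleman and McCallum \cite{CM}. For hypergeometric motives see \cite{RRV}. Our local computation is a form of $p$-adic stationary phase, related to Ramero's Fourier transform \cite{R}. The idea of detecting the cohomology of an analytic open subset through the map $H_c\to H$ comes from work on Lubin--Tate spaces, see Mieda \cite{Mi}. Replacing multiplicities by paths is a variant of the polarization of Denham and Suciu \cite{DS}.

For representations with finite image, Corollary \ref{C3} recovers the theorem of Chenevier and Clozel \cite{CC}: the group $\Gamma_p$ injects into the Galois group of the maximal extension of $\Q$ unramified outside $\{p,\ell,\infty\}$. Their proof uses the twisted trace formula and prescribes the action of inertia. Corollary \ref{C3} prescribes the Frobenius eigenvalues and the monodromy operator as well, but gives no bound on the dimension of the global representation.
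\end{rk}

\begin{rk} \label{rk2}
Our results are local, and the prime $p$ always divides $d$. We do not know whether every Weil number occurs, up to a power of $p$, with $p\nmid d$. Nor do we know whether Theorem \ref{T2} (ii) holds with $\Gal(\overline\Q/\Q)$ in place of the groups $\Gamma_p$.
\end{rk}

\section{Kummer sheaves and a normal form} \label{sec2}

For two morphisms $\iota,\iota'$ of representations of a group, we write $\iota\preceq\iota'$ if $\iota=\be\circ\iota'\circ\al$ for some equivariant maps $\al,\be$. This relation is transitive, and compatible with direct sums, tensor products and induction. It implies that $\im\iota$ is a subquotient of $\im\iota'$. If $\mathrm{id}_V\preceq\iota'$, then $V$ is a direct summand of the source and of the target of $\iota'$.

Let $N$ be a positive multiple of $p$. Set $E=\Q_p(\mu_N)$, let $\Gamma_E\subset\Gamma_p$ be its absolute Galois group, and fix an injective character $\chi:\mu_N(E)\to\Ql^*$. A unit $g$ on a smooth $E$-variety $U$ of pure dimension $n$ defines the $\mu_N$-torsor $\eta^N=g$, and hence, via $\chi$, a rank one Kummer sheaf $\LL(g)$. We have $\LL(gg')=\LL(g)\otimes\LL(g')$, and $\LL(g^N)$ is trivial. Let
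$$\iota(U,g):H^n_c(U,\LL(g))\to H^n(U,\LL(g))$$
be the natural map of $\Gamma_E$-modules. Functoriality and the K\"unneth formula give
\begin{equation} \label{e1}
\begin{gathered}
\iota(U_0,g)\preceq\iota(U,g)\quad\text{for $U_0\subset U$ open},\\
\iota(U,g)\otimes\iota(U',g')\preceq\iota(U\times U',gg').
\end{gathered}
\end{equation}

\begin{lem} \label{descent}
Let $Q$ define a rational arrangement of degree $d$ divisible by $N$. Let $x_1$ be one of the coordinates, and let $U$ be an open subset of $\{x_1=1,\ Q\ne0\}$. If $\iota$ is a morphism of $\Gamma_p$-modules and $\iota\preceq\iota(U,Q)$ over $\Gamma_E$, then $\iota$ factors $\Gamma_p$-equivariantly through the part of $\iota(F)$ fixed by $(h^*)^N$.
\end{lem}

\begin{proof}
This part is $\iota(F')$, where $F'=F/\mu_{d/N}$. The points of $F$ over $U$ are the $\lambda x$ with $x\in U$ and $\lambda^dQ(x)=1$. Setting $\eta=\lambda^{-d/N}$, we see that $F'$ contains the torsor $\widetilde U:\eta^N=Q$ as an open subset. Hence $\iota(\widetilde U)\preceq\iota(F')$.

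The group $\Gamma_p$ permutes the $\mu_N$-eigenspaces in the cohomology of $\widetilde U$, and the stabilizer of an injective character is $\Gamma_E$. So $\Ind_{\Gamma_E}^{\Gamma_p}\iota(U,Q)$ is a direct summand of $\iota(\widetilde U)$. Since $\iota$ is a direct summand of $\Ind_{\Gamma_E}^{\Gamma_p}(\iota|_{\Gamma_E})$, the claim follows.
\end{proof}

From now until the end of Section \ref{sec4}, $Y$ is an admissible variety of dimension $m$ over a field $k$. Either $k=\Q_p$ and $S=\{p\}$, or $k=\Q$ and $S$ is a finite nonempty set of primes.

First we note that $Y$ is a complete intersection in some affine space. Indeed, the conormal module $\mathfrak a/\mathfrak a^2$ of a closed embedding is stably free, and it becomes free after enlarging the ambient space. Let $g_i\in \mathfrak a$ lift a basis. By Nakayama's lemma there is $g_0\in 1+\mathfrak a$ such that $g_0\mathfrak a$ lies in the ideal generated by these lifts. Then $Y$ is defined by their vanishing and by $g_0u=1$, with $u$ a new variable.

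Since $2uu'=(u+u')^2-u^2-u'^2$, any polynomial can be computed by a sequence of affine operations and squarings. We introduce one variable and one equation for each step. In this way we get a closed embedding $Y\subset\Af^r$, $r\ge1$, whose ideal is generated by $r-m$ equations, each of them
\begin{equation} \label{e2}
\text{either affine in $u_1,\dots,u_r$, or of the form } u_b=u_a^2 .
\end{equation}
We fix this embedding.

We use analytic spaces in the sense of Berkovich \cite{B}. Their cohomology is always taken after base change to $\C_p$. Let $D(R)$ and $D[R]$ be the open and the closed disc of radius $R$ centered at $0$. For $p\in S$, set
$$Y(R)=Y_{\Q_p}^{\an}\cap D(R)^r,\qquad Y[R]=Y_{\Q_p}^{\an}\cap D[R]^r.$$

\begin{lem} \label{exhaust}
If $R$ is a large enough power of $p$, then the map $H^*_c(Y(R),\Z/a)\to H^*_c(Y,\Z/a)$ is bijective for every integer $a$ prime to $p$.
\end{lem}

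\begin{proof}
Let $\overline Y$ be the closure of $Y$ in $\PP^r$. The complement of $Y(R)$ in $\overline Y^{\an}$ is the tubular neighborhood $\{|u_0|\le R^{-1}\max_i|u_i|\}$ of the closed subscheme $\{u_0=0\}$. Any small enough tubular neighborhood of a closed subscheme of a projective scheme over $\C_p$ has, by restriction, the same $\Z/a$-cohomology as the subscheme. This is due to Huber \cite[Theorem 3.6]{H2} for a fixed $a$, and to Ito \cite[Theorem 1.2 and Section 4]{I} uniformly in $a$. See \cite[\S8.3]{H1} for the comparison of adic and Berkovich cohomology. The claim now follows from the five lemma.
\end{proof}

We fix such a radius $R=R_p\ge 1$ for each $p\in S$. In the next lemma we set $x_0=0$ and $x_1=1$, and $x_2,\dots,x_{\nu+1}$ are the coordinates on
$$T=(\Af^1\setminus\{0,1\})^{\nu}.$$

\begin{lem} \label{normal}
For some $\nu$, and with $\kappa=\nu-m$, there is a map $f=(f_1,\dots,f_\kappa):T\to\Af^{\kappa}$ of the form
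\begin{equation} \label{e3}
f_j=\sum_{0\le v\le \nu+1,\ v\ne o_j}\frac{a_{jv}}{o_j-x_v},\qquad o_j\in\{0,1\},
\end{equation}
such that the following hold.

\noindent(i) The $a_{jv}$ lie in $\Z_p$ if $k=\Q_p$, and in $\Z$ if $k=\Q$. Each of $x_2,\dots,x_{\nu+1}$ occurs in some $f_j$.

\noindent(ii) The map $f$ is smooth along $Z=f^{-1}(0)$.

\noindent(iii) $Z$ is isomorphic to an open subset of $Y$ whose analytification contains $Y[R_p]$, for each $p\in S$.
\end{lem}

\begin{proof}
We express squaring through inversions, as in Hua's identity. Let $P$ be the product of the primes in $S$, and let $\lambda$ be a power of $P$ with $|\lambda|_pR_p<1$ for all $p\in S$. Introduce $\nu=3r$ variables
$$\xi_a^+=1+\lambda u_a,\qquad \xi_a^-=1-\lambda u_a,\qquad \xi_a^0=1-\lambda^2u_a .$$
This embeds $\Af^r$ in $\Af^\nu$, with image cut out by $2r$ affine equations in which every variable occurs. The affine equations in \eqref{e2} become affine equations in the $\xi$'s. On the image we have
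$$\frac1{\xi_a^+}+\frac1{\xi_a^-}-\frac2{\xi_b^0}=\frac{2\lambda^2\,(u_a^2-u_b)}{\xi_a^+\xi_a^-\xi_b^0}.$$
Let $Z\subset Y$ be the open subset where no $\xi$ is equal to $0$ or $1/P$. It follows that $Z$ is defined, as a subscheme of $(\Af^1\setminus\{0,1/P\})^\nu$, by $\nu-m$ equations, each of which is affine in the $\xi$'s or affine in their inverses. Since $Z$ is smooth of dimension $m$, their differentials are independent along $Z$. On $Y[R_p]$ all the $\xi$'s have absolute value $1$, which gives (iii).

The substitution $x=1/(1-P\xi)$ identifies $\Af^1\setminus\{0,1/P\}$ with $\Af^1\setminus\{0,1\}$, and
$$\xi=\frac1P\Big(1+\frac1{0-x}\Big),\qquad \frac1\xi=P\Big(1-\frac1{1-x}\Big).$$
So our equations take the form \eqref{e3}, the constant term being the term with $v=1-o_j$. It remains to clear denominators.
\end{proof}

\section{$p$-adic computations} \label{sec3}

In this section we fix $p\in S$, write $|\cdot|=|\cdot|_p$ and set $\theta=|p|^{1/(p-1)}$. The binomial series for $(1+u)^{1/N}$ converges for $|u|<\theta|N|$. Hence, for an analytic function $g$,
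\begin{equation} \label{e4}
|g-1|<\theta|N|\ \text{ at every point}\quad\Longrightarrow\quad g\text{ is an $N$-th power}.
\end{equation}

Let $\mathcal O$ be the ring of integers of the field generated over $\Q_\ell$ by the values of $\chi$. The letter $\Lambda$ stands for any of the rings $\mathcal O/\ell^i$, and $\LL_\Lambda(g)$ for the Kummer sheaf with coefficients in $\Lambda$. Note that $\chi(\zeta)-1$ is a unit in $\Lambda$ when $\zeta$ has order $p$. For these coefficients we use the standard results in \cite[\S\S5--7]{B}: base change, projection and K\"unneth formulas for compact supports, the cohomology of discs, Poincar\'e duality for smooth spaces, and the comparison with algebraic cohomology, with and without supports.

\begin{lem} \label{glue}
For $i=1,2$, let $g_i$ be a unit on a smooth $E$-variety $U_i$ of pure dimension $n$. Let $W$ be an $E$-analytic space with open immersions into both $U_1^{\an}$ and $U_2^{\an}$, such that $g_1/g_2$ is an $N$-th power on $W$. Assume that
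$$H^n_c(W,\LL_\Lambda(g_1^{\pm1}))\to H^n_c(U_1,\LL_\Lambda(g_1^{\pm1}))$$
is bijective for both signs and all $\Lambda$. Then $\iota(U_1,g_1)\preceq\iota(U_2,g_2)$.
\end{lem}

\begin{proof}
The sheaves $\LL_\Lambda(g_i)$ agree on $W$, and we omit them from the notation. By Poincar\'e duality and the assumption for $g_1^{-1}$, the restriction $H^n(U_1)\to H^n(W)$ is bijective. So we get $\Gamma_E$-equivariant maps
$$\al:H^n_c(U_1)\simeq H^n_c(W)\to H^n_c(U_2),$$
$$\be:H^n(U_2)\to H^n(W)\simeq H^n(U_1).$$
For both values of $i$, the composition $H^n_c(W)\to H^n_c(U_i)\to H^n(U_i)\to H^n(W)$ is the natural map for $W$. Hence the natural map for $U_1$ is the one for $U_2$, composed with $\al$ and $\be$. We pass to the limit over $\Lambda$ and tensor with $\Ql$.
\end{proof}

The model for each pair of normal directions is the surface
$$\Sigma=\{(s,t)\in\Af^2\mid 1+st\ne0\}.$$

\begin{lem} \label{bidisc}
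\noindent(i) The map $\iota(\Sigma,1+st)$ is an isomorphism between two copies of $\Ql(-1)$.

\noindent(ii) Let $B=D(\rho)\times D(\ep)\subset\Sigma^{\an}$, where $\rho\ep=|N|$. Let $\LL$ be one of the sheaves $\LL_\Lambda((1+st)^{\pm1})$. Then $H^*_c(B,\LL)\to H^*_c(\Sigma,\LL)$ is bijective.
\end{lem}

\begin{proof}
The fibers of $t:\Sigma\to\Af^1$ over $t\ne0$ are copies of $\Gm$ with a nontrivial Kummer sheaf, so they have no cohomology with compact supports. Restriction to the line $t=0$ therefore gives
\begin{equation} \label{e5}
H^*_c(\Sigma,\LL)\simeq H^*_c(\Af^1,\Lambda),
\end{equation}
which is $\Lambda(-1)$, placed in degree $2$. The map $\iota(\Sigma,1+st)$ is a nontrivial $\mu_N$-eigenspace of the map $\iota$ for the smooth surface $\{\eta^N=1+st\}\subset\Af^3$, since the fixed curve $\eta=0$ does not contribute to such an eigenspace. This surface is the Milnor fiber of the singularity $A_{N-1}$, and its intersection form is nondegenerate. This proves (i).

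For (ii) we use the projection $t:B\to D(\ep)$. Let $t_0$ be a geometric point with $|t_0|>\theta\ep$. The function $1+st_0$ identifies the fiber over $t_0$ with the subgroup $H=1+D(\rho|t_0|)$ of $\Gm^{\an}$, and $\rho|t_0|>\theta|N|$. The map $\eta\mapsto\eta^N$ sends the disc $1+D[\theta]$ into $1+D[\theta|N|]\subset H$. This disc is connected and contains $\mu_p$. Hence the monodromy group of $\LL$ on $H$ contains $\chi(\mu_p)$.

Set $C=H^j_c(H,\LL)$. Let $\pi,\pi_1:H\times H\to H$ be the multiplication and the first projection. As $\pi^*\LL=\LL\boxtimes\LL$, we have $R^j\pi_{1!}\pi^*\LL=\LL\otimes C$. On the other hand, the automorphism $(\pi_1,\pi)$ of $H\times H$ shows that this sheaf is constant. So $C$ is killed by the unit $\chi(\zeta)-1$, with $\zeta$ of order $p$, and $C=0$.

It follows that $H^*_c(B,\LL)$ maps isomorphically onto $H^*_c(D(\rho)\times D[\theta\ep],\LL)$. On this subset $\LL$ is trivial by \eqref{e4}, and the closed disc is acyclic. Hence restriction to $t=0$ gives $H^*_c(B,\LL)\simeq H^*_c(D(\rho),\Lambda)$. We conclude by \eqref{e5}, since $H^*_c(D(\rho),\Lambda)\to H^*_c(\Af^1,\Lambda)$ is bijective.
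\end{proof}

We return to Lemma \ref{normal}. Let $\Pa$ be the set of pairs $(j,v)$ with $a_{jv}\ne0$, and set
$$U=\{(x,y)\in T\times\Af^\kappa\mid y_j\ne x_v\text{ for all }(j,v)\in\Pa\}.$$
Then $\dim U=m+2\kappa$. Given $N$, choose integers $b_{jv},b'_{jv}\ge2$ with
$$b_{jv}\equiv a_{jv},\qquad b'_{jv}\equiv -b_{jv}\pmod N,$$
the first congruence being read in $\Z_p$ when $k=\Q_p$. Consider the following unit on $U$:
\begin{equation} \label{e6}
Q_0=\prod_{(j,v)\in\Pa}(y_j-x_v)^{b_{jv}}(x_{o_j}-x_v)^{b'_{jv}} .
\end{equation}

\begin{prop} \label{key}
Assume that $|N|$ is small enough. Then, for any choice of the $b_{jv}$ and $b'_{jv}$, there is an open subset $W\subset U^{\an}$ over $\Q_p$ such that the following hold.

\noindent(i) The coordinates $x_v,y_j$ and the inverses of the linear factors of $Q_0$ are bounded on $W$.

\noindent(ii) Let $g$ be a unit on a Zariski open subset $U'\subset\Af^{\nu+\kappa}$ with $W\subset U'^{\an}$. If $g/Q_0$ is an $N$-th power on $W$, then $\iota(Y)(-\kappa)\preceq\iota(U',g)$ over $\Gamma_E$.
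\end{prop}

\begin{proof}
First we construct a tubular neighborhood of $Y(R)$ in $T^{\an}$, which does not depend on $N$. Since $Z$ is affine and $df$ is surjective along $Z$, there is a $\nu\times\kappa$ matrix $L$ of regular functions on $Z$ with $df\cdot L=\mathrm{Id}$. On a Zariski neighborhood of $Z\times\{0\}$ in $Z\times\Af^\kappa$, consider the maps
$$\varphi(z,u)=z+L(z)u\in T,\qquad \psi(z,u)=\big(z,f(\varphi(z,u))\big)\in Z\times\Af^\kappa.$$
Both are \'etale along $Z\times\{0\}$ and restrict there to closed immersions. By \cite[Theorem 3.4.1]{B} they are local analytic isomorphisms at every point of $Z^{\an}\times\{0\}$. A local isomorphism of Hausdorff spaces which is injective on a compact set is injective on a neighborhood of it. So $\varphi$ and $\psi$ are open immersions on a neighborhood $\Omega$ of $Y[R]\times\{0\}$. By compactness, $\psi(\Omega)$ contains $Y[R]\times D[\ep]^\kappa$ for some $0<\ep\le1$. Then $\varphi\circ\psi^{-1}$ gives an open immersion
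$$\tau:Y(R)\times D(\ep)^\kappa\to T^{\an},\qquad f_j(\tau(z,t))=t_j ,$$
with relatively compact image. Choose $A\ge1$ such that all the functions $x_v$ and $1/(o_j-x_v)$, $v\ne o_j$, are bounded by $A$ on this image.

Now assume that $|N|<\theta\ep^2/A^2$ and set $\rho=|N|/\ep$. Then
\begin{equation} \label{e7}
|N|\le A\rho<1,\qquad (A\rho)^2<\theta|N| .
\end{equation}
Let $W=Y(R)\times B^\kappa$, with $B$ as in Lemma \ref{bidisc}. It is an open subset of $(Y\times\Sigma^\kappa)^{\an}$. It is also an open subset of $U^{\an}$, via
$$x=\tau(z,t),\qquad y_j=o_j+s_j .$$
Indeed, the functions $q_{jv}=s_j/(o_j-x_v)$ are bounded by $A\rho<1$, and $y_j-x_v=(o_j-x_v)(1+q_{jv})$. This also proves (i).

Since $N$ divides $b_{jv}+b'_{jv}$, the function $Q_0$ is the product of an $N$-th power and of
$$\Phi=\prod_{(j,v)\in\Pa}(1+q_{jv})^{b_{jv}}.$$
We compare $\Phi$ with $\Psi=\prod_j(1+s_jt_j)$. By \eqref{e3} we have $\sum_v a_{jv}q_{jv}=s_jt_j$ on $W$. Hence $\Phi-\Psi$ is a sum of terms of three kinds:
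\begin{itemize}
\item the terms $(b_{jv}-a_{jv})q_{jv}$;
\item integer multiples of monomials of degree $\ge2$ in the $q_{jv}$;
\item integer multiples of monomials of degree $\ge2$ in the products $s_jt_j$.
\end{itemize}
By \eqref{e7}, each of them is bounded by $(A\rho)^2<\theta|N|$. As $|\Psi|=1$, it follows from \eqref{e4} that $\Phi/\Psi$ is an $N$-th power on $W$. So the same holds for $g/\Psi$.

By Lemma \ref{exhaust}, Lemma \ref{bidisc} (ii) and the K\"unneth formula, the pairs $(U_1,g_1)=(Y\times\Sigma^\kappa,\Psi)$ and $(U_2,g_2)=(U',g)$ satisfy the assumptions of Lemma \ref{glue}. Using also Lemma \ref{bidisc} (i) and \eqref{e1}, we get
$$\iota(Y)(-\kappa)\preceq\iota(Y\times\Sigma^\kappa,\Psi)\preceq\iota(U',g),$$
which is the claim (ii).
\end{proof}

\section{Proof of Theorem \ref{T3}} \label{sec4}

The polynomial $Q_0$, regarded as a form in $x_1,\dots,x_{\nu+1},y_1,\dots,y_\kappa$, defines an arrangement with multiplicities. It remains to make it reduced.

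\medskip

{\bf Proof of (i).} Take for $N$ a power of $p$, large enough for Proposition \ref{key}, and dividing no $a_{jv}$ with $(j,v)\in\Pa$. Then none of the integers $b_{jv},b'_{jv}$ is divisible by $N$.

For $b\ge2$ not divisible by $N$, let
$$\Delta_b=\{z\in\Gm^b\mid z_1+\dots+z_b=1\}.$$
This is the complement of $b+1$ hyperplanes in general position in $\PP^{b-1}$, and $\LL(z_1\cdots z_b)$ has nontrivial monodromy around each of them. So its cohomology groups with and without supports agree. Since $\Delta_b$ is affine with Euler number $\pm1$, they are concentrated in degree $b-1$ and have dimension one. Set
$$\Delta=\prod_{(j,v)\in\Pa}\Delta_{b_{jv}}\times\Delta_{b'_{jv}},\qquad w=\dim\Delta,$$
and let $g$ be the product of all the coordinates $z_i$ on $\Delta$. Then $\iota(\Delta,g)$ is an isomorphism between two copies of a character $J_\chi$ of $\Gamma_E$.

\begin{lem} \label{jacobi}
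There is an integer $e\ge1$, independent of $\ell$, such that $J_\chi^{\otimes 2e}\simeq\Ql(-ew)$.
\end{lem}

\begin{proof}
The pair $(\Delta,\LL(g))$ is defined over $\Q(\mu_N)$, and the Frobenius eigenvalues on its cohomology are products of Jacobi sums. By Weil \cite{W} they define a Hecke character. Hence the restriction of $J_\chi$ to the inertia group has a finite order $e$, which does not depend on $\ell\ne p$.

As $N$ is a power of $p$, the extension $E/\Q_p$ is totally ramified, with Galois group $(\Z/N)^*$. So we may take $\Fr$ in $\Gamma_E$, and there is $\sigma\in\Gamma_p$ acting on $\mu_N$ by inversion. In the cohomology of the cover $\eta^N=g$, the element $\sigma$ exchanges the eigenspaces for $\chi$ and $\chi^{-1}$. By Poincar\'e duality,
$$p^w=J_\chi(\Fr)\,J_{\chi^{-1}}(\Fr)=J_\chi(\Fr)\,J_\chi(\sigma^{-1}\Fr\sigma).$$
The elements $\Fr$ and $\sigma^{-1}\Fr\sigma$ of $\Gamma_E$ differ by an element of inertia. Hence the unramified character $J_\chi^{\otimes 2e}$ takes the value $p^{ew}$ on $\Fr$.
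\end{proof}

We can now define the graph $G$. Start with the vertices $x_0,\dots,x_{\nu+1}$ and $y_1,\dots,y_\kappa$. For each $(j,v)\in\Pa$ add the following directed paths, all of them with new interior vertices:
\begin{itemize}
\item a path of length $b_{jv}$ from $x_v$ to $y_j$;
\item a path of length $b'_{jv}$ from $x_v$ to $x_{o_j}$;
\item $2e-1$ paths of length $b_{jv}$, and $2e-1$ paths of length $b'_{jv}$, from $x_0$ to $x_1$.
\end{itemize}
The graph $G$ is simple, since all lengths are at least $2$, and it is connected by Lemma \ref{normal}. Its number of edges $d=2e\sum(b_{jv}+b'_{jv})$ is divisible by $N$.

Consider the chart $x_0=0$, $x_1=1$. If the coordinates of the two ends of a path of length $b$ differ by $\delta\ne0$, then the linear forms of its edges, assumed nonzero, can be written uniquely as $\delta z_1,\dots,\delta z_b$ with $z\in\Delta_b$. Their product is $\delta^bz_1\cdots z_b$. For the paths from $x_0$ to $x_1$ we have $\delta=1$. So $U\times\Delta^{2e}$ is an open subset of $\{x_1=1,\ Q\ne0\}$, where $Q$ is the polynomial of $G$, and on this subset
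$$Q=Q_0\cdot g(z^{(1)})\cdots g(z^{(2e)}).$$
Set $c=\kappa+ew$. Then $\dim F_G=\dim U+2ew=m+2c$. Proposition \ref{key} applied to $(U,Q_0)$, Lemma \ref{jacobi} and \eqref{e1} give
$$\iota(Y)(-c)\preceq\iota(U,Q_0)\otimes\iota(\Delta,g)^{\otimes2e}\preceq\iota(U\times\Delta^{2e},Q)$$
over $\Gamma_E$. The claim (i) follows from Lemma \ref{descent}.

\medskip

{\bf Proof of (ii).} Take for $N$ a power of $\prod_{p\in S}p$, large enough for Proposition \ref{key} at every $p\in S$, and let $W_p$ be the corresponding open sets. Write $Q_0=l_1\cdots l_d$ as a product of linear forms, with repetitions. Then $N$ divides $d$. Choose pairwise nonproportional rational linear forms $l'_1,\dots,l'_d$, with $l'_i$ close to $l_i$ in the $p$-adic topology for every $p\in S$. By Proposition \ref{key} (i), we can arrange that $|l'_i/l_i-1|<\theta|N|$ on each $W_p$.

Then $Q=l'_1\cdots l'_d$ is reduced. It does not vanish on $W_p$, and $Q/Q_0$ is an $N$-th power there by \eqref{e4}. We apply Proposition \ref{key} (ii) to $U'=\{x_1=1,\ Q\ne0\}$ and $g=Q$, and then Lemma \ref{descent}. This gives (ii), with $c=\kappa$. \qed

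\section{Proof of Theorem \ref{T1} and of its corollaries} \label{sec5}

Let $\unr(\al)$ denote the unramified character of $\Gamma_p$ sending $\Fr$ to $\al$. Fix an elliptic curve over $\Q$ with split multiplicative reduction at $p$, and let $H_p$ be its first cohomology group. Then $\Sym^aH_p$ is pure of weight $a$, and its inertia invariants form the trivial character. An irreducible representation of $\Gamma_p$ has the form $\sigma\otimes\unr(\al)$ with $\sigma$ of finite image. More generally, a Frobenius-semisimple representation has the form
\begin{equation} \label{e8}
V=\bigoplus_i\sigma_i\otimes\unr(\al_i)\otimes\Sym^{a_i}H_p,
\end{equation}
with each $\sigma_i$ nonzero and of finite image, see \cite[(2.2), (4.1), (4.2)]{T}. It is pure of weight $w$ if and only if each $\al_i$ is a Weil number of weight $w-a_i$.

\begin{proof}[Proof of Theorem \ref{T1}]
Say that a representation $V$ of $\Gamma_p$ is {\it realized in dimension} $m$ if $\mathrm{id}_V\preceq\iota(Y)$ over $\Gamma_p$, for some admissible variety $Y$ of dimension $m$ over $\Q$. This property passes to direct summands. Disjoint unions show that it is stable under direct sums, for a fixed $m$. Products show that it is stable under tensor products, the dimensions being added.

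\medskip

{\it Step 1. Representations with finite image are realized in dimension $0$.} Indeed, any finite Galois extension of $\Q_p$ is a completion of a number field $K$. The regular representation of its Galois group is then a direct summand of $H^0(\operatorname{Spec}K)$.

\medskip

{\it Step 2. If $C$ is a smooth projective curve over $\Q$, then $H^1(C)$ is realized in dimension $1$.} Choose a number field $K$ such that each geometric component of $C$ has a $K$-point. Remove one such point from each component of $C_K$, and regard the result as a curve $Y_0$ over $\Q$. Then $\iota(Y_0)$ is an isomorphism, and its source contains $H^1(C)$ as a direct summand.

Let $\Theta$ be the tangent bundle of $Y_0$. Since $Y_0$ is affine, $\Theta^{\otimes2}$ has a section with only simple zeros. Its square roots form a smooth double cover $\pi:Y\to Y_0$, whose canonical bundle $\pi^*(\Theta^{-1}\otimes\Theta)$ is trivial. So $Y$ is admissible, and $\iota(Y_0)\preceq\iota(Y)$ by pull-back and trace.

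\medskip

{\it Step 3. If $\be$ is an algebraic integer and a Weil number of weight $1$, then $\unr(\be)$ is realized in dimension $1$.} By Honda's theorem \cite{Ho}, $\be$ is a Frobenius eigenvalue on $H^1$ of an abelian variety over $\F_p$. Over a finite extension of $\F_p$, this $H^1$ injects into $H^1(C_0)$, where $C_0$ is a smooth one-dimensional linear section. Curves lift to characteristic zero. So, after a further finite extension, $C_0$ is the reduction of a smooth projective curve $C$ over a number field $K$ at a place $\mathfrak p\mid p$. Frobenius is semisimple on $H^1(C_0)$, hence the restriction of $\unr(\be)$ to the Galois group of $K_{\mathfrak p}$ is a direct summand of $H^1(C)$. Regarding $C$ as a curve over $\Q$ amounts to inducing, and then $\unr(\be)$ itself is a direct summand. Now apply Step 2.

\medskip

Let $V$ be as in \eqref{e8}, pure of weight $w$. Take an integer $t\ge0$ so large that each $p^t\al_i$ is an algebraic integer, of weight $m_i=w-a_i+2t\ge1$. An $m_i$-th root $\be_i$ of $p^t\al_i$ satisfies the assumptions of Step 3, and $V(-t)$ is a direct summand of
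$$\bigoplus_i\sigma_i\otimes\unr(\be_i)^{\otimes m_i}\otimes H_p^{\otimes a_i}.$$
Hence $V(-t)$ is realized in dimension $w+2t$, by a variety $Y$. Theorem \ref{T3} (i), applied to $Y_{\Q_p}$, gives the claim (i). For (ii), take the same $t$ for all $p\in S$, and apply Theorem \ref{T3} (ii) to the disjoint union of the corresponding varieties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If (iii) holds, then $V=\sigma\otimes\unr(\al)$ is pure and Frobenius-semisimple, and Theorem \ref{T1} gives (ii). Clearly (ii) implies (i). Finally, the eigenvalues of $\Fr$ on the cohomology of any smooth variety over $\Q_p$ are Weil numbers, see \cite[Proposition A]{O} and use Poincar\'e duality. So (i) implies (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Write $A(t)B(t)=\prod_i(1-\al_it)$. By Deligne \cite{De2}, each $\al_i$ is a Weil number, say of weight $w_i$. For $w\ge\max w_i$, the representation
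$$V=\bigoplus_i\unr(\al_i)\otimes\Sym^{w-w_i}H_p$$
is Frobenius-semisimple and pure of weight $w$, and $V(-c)^{I_p}=\bigoplus_i\unr(p^c\al_i)$. By Theorem \ref{T1}, this is a direct summand of $H^n(F_G)^{I_p}$ for some $G$ and $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $G$ be given by Theorem \ref{T1} (i), let $\A$ be its arrangement, and write $d=p^ad'$ with $p\nmid d'$. Then $H^n(F_G)_{(p)}=H^n(F_G/\mu_{d'})$, and $F_G/\mu_{d'}$ is a $\mu_{p^a}$-torsor over $M(\A)$, defined and \'etale over $\Z[1/p]$.

The flats of $\A$ are defined by equalities between coordinates. Blowing them up in order of increasing dimension, as in \cite{DCP}, gives a compactification of $M(\A)$ which is smooth and projective over $\Z$, with a relative normal crossing boundary. The torsor is tamely ramified along this boundary over $\Z[1/p]$. Hence its cohomology is unramified at all primes different from $p$ and $\ell$, see \cite{Il}. The representation $H^n(F_G/\mu_{d'})(c)$ has the required properties.
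\end{proof}

\section{Proof of Theorem \ref{T2}} \label{sec6}

By Theorem \ref{T3}, the module $(\im\iota(Y))(-c)$ is a subquotient of the cohomology of the corresponding Milnor fiber. So it is enough to prove the following.

\begin{lem} \label{interior}
Let $X$ be a smooth projective variety over $k=\Q$ or $k=\Q_p$, and let $m\ge0$. Then there is an admissible variety $Y$ of dimension $m$ over $k$ such that $H^m(X)$ is a subquotient of the $\Gal(\overline k/k)$-module $\im\iota(Y)$, for all $\ell$.
\end{lem}

\begin{proof}
Multiply $X$ by $\PP^m$, and take a smooth $m$-dimensional linear section of each component. By the weak Lefschetz theorem, we may thus assume that $X$ has pure dimension $m$. We use induction on $m$. For $m=0$ take $Y=X$.

For $m\ge1$, let $Y_0\subset X$ be a dense affine open subset with trivial cotangent bundle, disjoint from a hyperplane section. Let $X'$ be a projective resolution of the divisor $X\setminus Y_0$. By \cite[Corollaire 8.2.8]{De1}, the kernel $K$ of $H^m(X)\to H^m(Y_0)$ is the image of the Gysin map
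$$H^{m-2}(X')(-1)\to H^m(X).$$
By duality, the image of $H^m_c(Y_0)\to H^m(X)$ is the orthogonal $K^\perp$ of $K$ for the cup product.

Since $K$ contains the image of the Lefschetz operator, $K^\perp$ consists of primitive classes. After embedding $\overline k$ in $\C$, it comes from a rational Hodge substructure. The Hodge--Riemann relations then show that $K\cap K^\perp=0$. Hence
$$H^m(X)=K^\perp\oplus K,\qquad K^\perp\simeq\im\iota(Y_0).$$

If $m=1$, then $K=0$ and we take $Y=Y_0$. If $m\ge2$, the induction hypothesis gives an admissible $Y'$ of dimension $m-2$ such that $K$ is a subquotient of $(\im\iota(Y'))(-1)$. Let $\Pi$ be the complement of the diagonal in $\PP^1\times\PP^1$. It is a smooth quadric in $\Af^3$, hence admissible, and $\im\iota(\Pi)=\Ql(-1)$. The variety $Y=Y_0\sqcup(Y'\times\Pi)$ has the required property.
\end{proof}

\end{document}
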